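\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\lh}{\leftharpoonup}

\begin{document}

\centerline{\LARGE\bf Chevalley's Theorem for Quantum Groups}
\bigskip
\centerline{\LARGE\bf and Quasiprojective Homogeneous Spaces}
\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
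\end{center}

\begin{abstract}
We answer a question of Skryabin: a homogeneous space of a noetherian Hopf algebra need not be quasiprojective. Counterexamples exist for every quantized simple group when $q$ is not a root of unity, and for $SL_2$ we determine all of them. In contrast, quasiprojectivity always holds for Hopf domains that are finite over a central affine Hopf subalgebra, such as the usual quantum groups at odd roots of unity.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Chevalley, every closed subgroup of an affine algebraic group is the stabilizer of a line in some representation. The tensor powers of this line give a graded algebra of semi-invariants, and so every homogeneous space is quasiprojective.

\medskip

For a Hopf algebra $H$, the role of closed subgroups is played by the left $H$-module factor coalgebras of $H$. Those coming from coideal subalgebras were studied by Takeuchi \cite{ta} and by M\"uller and Schneider \cite{ms}; they correspond to quasi-affine spaces. Graded algebras of semi-invariants were used for quantized function algebras in \cite{cfg}. Skryabin \cite{sk1} developed a general theory, in which a quasiprojective homogeneous space is represented by a graded comodule subalgebra of $H[t,t^{-1}]$, called a {\sl model}.

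\medskip

That theory applies to residually finite-dimensional Hopf algebras with an artinian classical quotient ring. It leaves open whether {\sl every\/} factor coalgebra has a model. In the introduction of \cite{sk2}, Skryabin describes this as ``not clear, and probably not true in general''. We settle the question, already for the standard quantum groups, and we also prove positive results. More precisely:

\medskip

{\it (1)} If $G$ is simple and simply connected and $q$ is not a root of unity, then $\cO_q(G)$ has a one-parameter family of factor coalgebras with no model (Theorem \ref{simple}).

\smallskip

{\it (2)} For $\cO_q(SL_2)$ these are the only ones. Every factor coalgebra is either quasi-affine or belongs to a family indexed by $\mathbb{P}^1$, and exactly two members of that family have a model (Theorem \ref{classification}).

\smallskip

{\it (3)} If $H$ is a domain, finite over a central affine Hopf subalgebra, then every factor coalgebra has a model (Theorem \ref{central}).

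\smallskip

{\it (4)} Every pointed factor coalgebra of a noetherian Hopf domain is the stabilizer of a line (Theorem \ref{pointed}).

\smallskip

{\it (5)} There is an affine Hopf algebra, finite over its centre, with a factor {\sl Hopf algebra\/} that is not the stabilizer of any line (Proposition \ref{super}).

\medskip

The coalgebras in {\it (1)\/} are stabilizers of lines. What fails is the second half of the classical argument: the stabilizer of a line need not stabilize its tensor square.

\medskip

Our main tool for {\it (2)--(4)\/} is the division ring attached to a factor coalgebra in \cite{sk2}. For domains the facts we need follow from Sweedler's theorem \cite{sw}, and we include the deduction. For {\it (1)\/} we use twisted primitive elements, as in Koornwinder \cite{ko}. The two that occur generate a non-standard Borel subalgebra of the kind studied by Lentner and Vocke \cite{lv}. Group-like elements of factor coalgebras that are not images of the powers of one element appear in \cite{bcgst}. Example {\it (5)\/} is a Hopf algebraic form of the well-known non-projectivity of super-Grassmannians \cite{ma}.

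\medskip

We do not treat roots of unity of even order. We also do not decide whether, in rank greater than one, every factor coalgebra of $\cO_q(G)$ is at least the stabilizer of a line.

\section{The classical setting}

Throughout, $\bk$ is an algebraically closed field of characteristic $0$.

Let $G$ be an affine algebraic group, $\Gamma$ a closed subgroup, and $\pi\colon\cO(G)\to\cO(\Gamma)$ the restriction map. Left translation by $\Gamma$ is described by $\la:=(\pi\ot\id)\Delta$. We need Chevalley's theorem in the following form.

\begin{proposition}\label{classical}
There is $\theta\in\cO(G)$ with $\theta(1)=1$ and $\la(\theta)=\pi(\theta)\ot\theta$ having the following property. Every non-zero ideal $\fa$ with $\la(\fa)\subseteq\cO(\Gamma)\ot\fa$ contains some $w\ne0$ such that $\la(w)=\pi(\theta^n)\ot w$ for some $n\ge0$.
\end{proposition}

\begin{proof}
The map $G\to\Gamma\backslash G$ is a $\Gamma$-torsor, and $\Gamma\backslash G$ has a $G$-equivariant locally closed immersion into the projective space of a representation \cite[Ch.~III, \S3]{dg}. Let $\cL$ be the pull-back of $\cO(1)$. There is a character $\chi$ of $\Gamma$ such that the sections of $\cL^{\ot n}$ are the functions $f$ with $\la(f)=\chi^n\ot f$. Choose a section $\theta$ of $\cL$ with $\theta(1)=1$. Then $\pi(\theta)=\chi$.

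The ideal $\fa$ descends to a non-zero coherent ideal sheaf on $\Gamma\backslash G$. Since $\cL$ is ample, the twist of this sheaf by $\cL^{\ot n}$ has a non-zero section $w$ for large $n$.
\end{proof}

\section{Factor coalgebras and their models}

\subsection{Semi-invariants}

All Hopf algebras are assumed to have bijective antipode $S$. We write $\Delta(h)=h_{(1)}\ot h_{(2)}$, and $U^+:=U\cap\ker\ep$ for a subspace $U\subseteq H$.

\begin{definition}
A {\sl factor coalgebra\/} of $H$ is a quotient $\pi\colon H\to C=H/I$, where $I$ is a left ideal and a coideal. Put $\la:=(\pi\ot\id)\Delta$. The {\sl semi-invariants of weight\/} $g\in C$ are the elements of
$$H_g:=\{\,u\in H\mid\la(u)=g\ot u\,\}.$$
\end{definition}

By coassociativity $H_g$ is a right coideal, that is $\Delta(H_g)\subseteq H_g\ot H$. Applying $\id\ot\ep$ shows that $H_g^+\subseteq I$.

Conversely, let $U\ne0$ be a right coideal. Since $u=\ep(u_{(1)})u_{(2)}$, there is $w\in U$ with $\ep(w)=1$. The decomposition $U=\bk w\oplus U^+$ gives
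\begin{equation}\label{basic}
\Delta(u)\in w\ot u+U^+\ot H\qquad\forall\ u\in U .
\end{equation}
The next lemma follows at once.

\begin{lemma}\label{semi}
The left ideal $HU^+$ is a coideal. Moreover, $U^+\subseteq I$ if and only if $U\subseteq H_g$ for some $g\in C$. \qed
\end{lemma}

\begin{remark}\label{line}
Suppose that $U$ has a finite basis $(u_j)$, with dual basis $(u^j)$. Then $U^*$ is a left $H$-comodule, and its coaction sends $\varphi:=\ep|_U$ to $\sum_ju_j\ot u^j$. Hence $U^+\subseteq I$ if and only if $\bk\varphi$ is a $C$-subcomodule. For this reason, when $U$ is finite-dimensional we call $H/HU^+$ the {\sl stabilizer of a line}.
\end{remark}

\subsection{Quasiprojective models}

\begin{definition}\label{model}
A {\sl model\/} is a graded subalgebra
$$A=\textstyle\bigoplus_{n\in\Z}U_n\,t^n\subseteq H[t,t^{-1}],$$
with $t$ central, such that every $U_n$ is a right coideal of $H$. Its ideal is $I(A):=\sum_nHU_n^+$. A factor coalgebra $H/I$ is {\sl quasiprojective\/} if $I=I(A)$ for some model $A$. It is {\sl quasi-affine\/} if $I=HB^+$ for a right coideal subalgebra $B$.
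\end{definition}

Quasi-affine coalgebras are quasiprojective: take $A=B[t]$. We put no finiteness condition on models, so our negative results also hold for any narrower class of them.

Two left ideals, $HU^+$ and $HS^{-1}(U^+)$, are attached to a right coideal in \cite[\S13]{sk2}. The next lemma shows that the choice does not affect Definition \ref{model}.

\begin{lemma}\label{conventions}
If $H$ is noetherian and $A$ is a model, then $I(A)=\sum_nHS^{-1}(U_n^+)$.
\end{lemma}

\begin{proof}
Call the two sides $I$ and $I'$. For $u\in U_n^+$ and $w\in U_m$ with $\ep(w)=1$ we have
$$u=S^{-1}(w_{(2)})\,w_{(1)}u,\qquad S^{-1}(u)=w_{(2)}\,S^{-1}(uw_{(1)}).$$
So in both sums the $n$-th term lies in the $(n+m)$-th whenever $U_m\ne0$. As $H$ is noetherian, there is $N$ with $U_N\ne0$, $I=HU_N^+$ and $I'=HS^{-1}(U_N^+)$.

Fix $w\in U_N$ with $\ep(w)=1$, and put $w':=S^{-1}(w)$. From $U_NU_N\subseteq U_{2N}$ we get $Iw\subseteq I$ and $I'w'\subseteq I'$. By \eqref{basic}, for $u\in U_N$,
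$$S^{-1}(u)\,w\equiv\ep(u)\bmod I,\qquad u\,w'\equiv\ep(u)\bmod I'.$$
Hence $I'w\subseteq I$ and $Iw'\subseteq I'$. If $h\in I$, then $hww'\in I'$ and $h\equiv hww'\bmod I'$, so $h\in I'$. The other inclusion is symmetric.
\end{proof}

\begin{lemma}\label{image}
Let $r\colon H\to H'$ be a surjective Hopf algebra map, and $A$ a model for $H$. Then $\bigoplus_nr(U_n)t^n$ is a model for $H'$, with ideal $r(I(A))$.
\end{lemma}

\begin{proof}
The map $r$ preserves products and right coideals. Since it preserves the counit, $r(U_n)^+=r(U_n^+)$.
\end{proof}

Models can be built from one element. The following is the construction by quantum sections of \cite[\S3.3]{cfg}, with left and right coactions exchanged.

\begin{proposition}\label{section}
Let $\theta\in H$ satisfy $\ep(\theta)=1$, $\la(\theta)=\pi(\theta)\ot\theta$ and $I\theta\subseteq I$. Then $A_\theta:=\bigoplus_{n\ge0}H_{\pi(\theta^n)}\,t^n$ is a model, and $I(A_\theta)\subseteq I$.
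\end{proposition}

\begin{proof}
Only multiplicativity needs proof. Right multiplication by $\theta$ is well defined on $C$. So, for $u$ of weight $\pi(\theta^m)$ and $v$ of weight $\pi(\theta^n)$,
\[
\la(uv)=\pi(u_{(1)}\theta^n)\ot u_{(2)}v=\pi(\theta^{m+n})\ot uv .\qedhere
\]
\end{proof}

\section{Rational functions and Chevalley's theorem}

In this section $H$ is a noetherian Hopf algebra and a domain, and $Q$ is its division ring of fractions.

\subsection{The division ring of a factor coalgebra}

View $Q\ot Q$ as a $Q$-bimodule via $x(y\ot y')x'=xy\ot y'x'$. We recall Sweedler's theorem.

\begin{theorem}[\cite{sw}]\label{sweedler}
Let $\cI\subseteq Q\ot Q$ be a sub-bimodule killed by the multiplication map. Assume that $x\ot y\mapsto x\ot1\ot y$ maps $\cI$ into $\cI\ot Q+Q\ot\cI$. Then $D:=\{x\in Q\mid x\ot1-1\ot x\in\cI\}$ is a division subalgebra, and the elements $x\ot1-1\ot x$ with $x\in D$ generate $\cI$ as a bimodule.
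\end{theorem}

Following \cite[\S1]{sk2}, put $\psi(h):=h_{(1)}\ot S(h_{(2)})$. For a factor coalgebra $C=H/I$, let $\cI:=Q\,\psi(I)\,Q$. The hypotheses of Theorem \ref{sweedler} hold, because $I$ is a coideal and
$$h_{(1)}\ot1\ot S(h_{(2)})=h_{(1)}\ot S(h_{(2)})h_{(3)}\ot S(h_{(4)}).$$
We denote the resulting division algebra by $D_I$.

\begin{proposition}\label{fields}
{\ }

(a) Let $x\in Q$, and let $0\ne h\in H$ with $hx\in H$. Then $x\in D_I$ if and only if $\la(hx)=\la(h)(1\ot x)$ in $C\ot Q$.

(b) Let $U$ be a right coideal and $0\ne w\in U$. Then $U^+\subseteq I$ if and only if $w^{-1}U\subseteq D_I$.

(c) There are $x_1,\dots,x_r\in D_I$ such that $I\subseteq J$ for every factor coalgebra $H/J$ with $x_1,\dots,x_r\in D_J$. In particular, $D_I\subseteq D_J$ implies $I\subseteq J$.
\end{proposition}

\begin{proof}
The bijection $h\ot h'\mapsto h_{(1)}\ot h_{(2)}h'$ of $H\ot H$ sends $\psi(h)$ to $h\ot1$, and $H\psi(I)H$ onto $I\ot H$. It therefore identifies $(H\ot H)/H\psi(I)H$ with $M:=C\ot H$. Here $H$ acts diagonally on the left, and on the second factor on the right.

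The module $M$ is free on the right. It is also free on the left, since $h\ot c\mapsto h_{(1)}c\ot h_{(2)}$ has inverse $c\ot h\mapsto h_{(2)}\ot S^{-1}(h_{(1)})c$. Clearing right denominators shows that $M\ot_HQ=C\ot Q$ is torsion-free on the left. So we have inclusions
$$C\ot H\ \subseteq\ C\ot Q\ \subseteq\ Q\ot_HM\ot_HQ=(Q\ot Q)/\cI .$$
Let $e$ be the class of $1\ot1$. Then $he=\la(h)$ for $h\in H$, and $D_I=\{x\mid xe=ex\}$.

{\it (a)} The equation $xe=ex$ is equivalent to $hxe=hex$.

{\it (b)} By {\it (a)}, the inclusion $w^{-1}U\subseteq D_I$ means that $\la(u)=\mu u$ for all $u\in U$, where $\mu:=\la(w)w^{-1}\in C\ot Q$. If $U^+\subseteq I$, this holds by Lemma \ref{semi}. Conversely, it implies
$$\pi(u)\ot1=\la(u_{(1)})\,S(u_{(2)})=\mu\,u_{(1)}S(u_{(2)})=\ep(u)\,\mu ,$$
and so $U^+\subseteq I$.

{\it (c)} Let $h_1,\dots,h_s$ generate the left ideal $I$. By Theorem \ref{sweedler}, the $\psi(h_j)$ lie in the bimodule generated by finitely many elements $x_i\ot1-1\ot x_i$ with $x_i\in D_I$. If all $x_i$ lie in $D_J$, then $\psi(h_j)\in Q\psi(J)Q$. The inclusions above, applied to $J$, give $(h_j+J)\ot1=0$. Thus $h_j\in J$.
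\end{proof}

\subsection{Two positive results}

Fix $x_1,\dots,x_r$ as in Proposition \ref{fields}{\it (c)}. Their common left denominators form a non-zero left ideal
$$\fa:=\{\,h\in H\mid hx_i\in H\ \text{ for all } i\,\}.$$

\begin{lemma}\label{denominators}
We have $\la(\fa)\subseteq C\ot\fa$. If $\fa$ contains a non-zero semi-invariant of weight $g$, then $I=HU^+$ for some finite-dimensional right coideal $U\subseteq H_g$.
\end{lemma}

\begin{proof}
For $h\in\fa$ write $\la(h)=\sum_jc_j\ot h_j$, with the $c_j$ linearly independent. By Proposition \ref{fields}{\it (a)}, $\sum_jc_j\ot h_jx_i=\la(hx_i)$, which lies in $C\ot H$. Hence $h_j\in\fa$.

If $0\ne w\in\fa\cap H_g$, the same formula gives $wx_i\in H_g$. Let $U\subseteq H_g$ be the right coideal generated by $w$ and the $wx_i$. It is finite-dimensional, and $J:=HU^+$ is contained in $I$. By Proposition \ref{fields}{\it (b)\/} all $x_i$ lie in $D_J$, so $I\subseteq J$.
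\end{proof}

\begin{theorem}\label{pointed}
Every pointed factor coalgebra of a noetherian Hopf domain is the stabilizer of a line.
\end{theorem}

\begin{proof}
The non-zero $C$-comodule $\fa$ has a simple subcomodule. As $C$ is pointed, this subcomodule is one-dimensional, and Lemma \ref{denominators} applies.
\end{proof}

\begin{theorem}\label{central}
Let $H$ be a Hopf domain which is a finite module over a central, finitely generated Hopf subalgebra $Z$. Then every factor coalgebra of $H$ is quasiprojective. It has a model $A_\theta$ with $\theta\in Z$.
\end{theorem}

\begin{proof}
The algebra $H$ is noetherian, and $Z=\cO(G)$ for an affine algebraic group $G$. The ideal $I\cap Z$ is the kernel of the coalgebra map $\pi|_Z$, so it is a bi-ideal. In a commutative Hopf algebra every bi-ideal is a Hopf ideal \cite{ni}. Thus $\pi(Z)=\cO(\Gamma)$ for a closed subgroup $\Gamma$ of $G$. Choose $\theta\in Z$ as in Proposition \ref{classical}. Since $\theta$ is central, $I\theta\subseteq I$. So $A_\theta$ is a model with $I(A_\theta)\subseteq I$.

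Every non-zero $h\in H$ satisfies a polynomial equation over $Z$. As $H$ is a domain, the constant term can be taken to be non-zero, so $Hh\cap Z\ne0$. Hence $\fa\cap Z$ is a non-zero ideal of $Z$. Moreover
$$\la(\fa\cap Z)\subseteq(C\ot\fa)\cap(\cO(\Gamma)\ot Z)=\cO(\Gamma)\ot(\fa\cap Z).$$
By Proposition \ref{classical}, $\fa$ contains a non-zero semi-invariant of some weight $\pi(\theta^n)$. Lemma \ref{denominators} now gives $I\subseteq I(A_\theta)$.
\end{proof}

\begin{corollary}
Let $G$ be simple and simply connected. Let $q$ be a root of unity of odd order, prime to $3$ in type $G_2$. Then every factor coalgebra of $\cO_q(G)$ is quasiprojective.
\end{corollary}

\begin{proof}
For such $q$ the algebra $\cO_q(G)$ is a domain, and it is finite over a central Hopf subalgebra isomorphic to $\cO(G)$; see \cite{dl} and \cite[III.7]{bg}.
\end{proof}

\section{Examples: homogeneous spaces without a model}

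From now on $q\in\bk^\times$ is {\sl not\/} a root of unity. We shall often use that a rational function of $z$ invariant under $z\mapsto q^nz$, with $n\ne0$, is constant.

\subsection{Borel subgroups of quantum $SL_2$}

Let $U_q(\mathfrak{sl}_2)$ have generators $E,F,K^{\pm1}$, with $K$ group-like and
$$KE=q^2EK,\qquad KF=q^{-2}FK,\qquad[E,F]=\frac{K-K^{-1}}{q-q^{-1}},$$
$$\Delta(E)=E\ot1+K\ot E,\qquad\Delta(F)=F\ot K^{-1}+1\ot F .$$
Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the matrix coefficients of the representation $E\mapsto e_{12}$, $F\mapsto e_{21}$, $K\mapsto\mathrm{diag}(q,q^{-1})$. They generate $H:=\cO_q(SL_2)$, a noetherian domain. Its defining relations are
$$ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,$$
$$ad-qbc=da-q^{-1}bc=1 .$$
The evaluation pairing $\langle\ ,\ \rangle$ gives a right action $h\lh X:=\langle X,h_{(1)}\rangle h_{(2)}$ of $U_q(\mathfrak{sl}_2)$ on $H$.

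\begin{definition}
For $s\in\bk$, let $V_s$ be the right coideal spanned by $a+sc$ and $b+sd$. Let $V_\infty$ be the span of $c$ and $d$. Put $I_s:=HV_s^+$ and $C_s:=H/I_s$. For $s\in\bk$ we have
$$I_s=H\zeta_s,\qquad\zeta_s:=b+s(d-a)-s^2c .$$
\end{definition}

At $q=1$ these formulas give all the Borel subgroups of $SL_2$. The left ideals $I_0=Hb$ and $I_\infty=Hc$ are two-sided. So $C_0$ and $C_\infty$ have the models $A_a$ and $A_d$ of Proposition \ref{section}.

Now let $s\in\bk^\times$, and define
$$X:=E+\alpha(K-1),\quad Y:=FK+\beta(K-1),$$
$$\alpha:=\frac1{s(q-q^{-1})},\quad\beta:=\frac{-qs}{q-q^{-1}} .$$
Both elements are twisted primitive:
\begin{equation}\label{twisted}
\Delta(X)=X\ot1+K\ot X,\qquad\Delta(Y)=Y\ot1+K\ot Y .
\end{equation}
The values of $E$, $FK$ and $K-1$ on $\zeta_s$ are $1$, $-qs^2$ and $-s(q-q^{-1})$. Hence $X$ and $Y$ vanish on $\zeta_s$. By \eqref{twisted} they vanish on all of $I_s$. Since $\langle X,\zeta_{s'}\rangle=1-s'/s$, the ideals $I_s$ are pairwise distinct.

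\begin{lemma}\label{eigen}
Let $0\ne h\in H$ satisfy $h\lh X=\xi h$ and $h\lh Y=\eta h$, with $\xi,\eta\in\bk$. If $\xi=\eta=0$, or if $h\lh K\in\bk h$, then $h$ is a scalar.
\end{lemma}

\begin{proof}
Write $h=\sum_jh_j$ with $h_j\lh K=q^jh_j$. Let $m$ and $m'$ be the largest and the smallest $j$ with $h_j\ne0$. The right action of $E$ lowers $j$ by $2$, and that of $FK$ raises it by $2$. Comparing extreme components, we get
$$\xi=\alpha(q^m-1),\qquad\eta=\beta(q^{m'}-1),\qquad h_{m'}\lh E=0,\qquad h_m\lh F=0 .$$
Under either hypothesis $m=m'$, so $h$ is killed by $E$ and $F$. The commutation relation gives $q^{2m}=1$, that is $m=0$. Thus $h$ is invariant under $U_q(\mathfrak{sl}_2)$, and applying $\ep$ gives $h=\ep(h)1$.
\end{proof}

\begin{theorem}\label{nomodel}
Let $s\in\bk^\times$. Every model $A$ with $I(A)\subseteq I_s$ is contained in $\bk[t,t^{-1}]$, and so has $I(A)=0$. In particular, $C_s$ is not quasiprojective.
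\end{theorem}

\begin{proof}
Take $0\ne u\in U_n$. Then $u^2\in U_{2n}$, and by Lemma \ref{semi} both $u$ and $u^2$ are semi-invariants for $C_s$. As $X$ and $Y$ factor through $C_s$, both $u$ and $u^2$ are eigenvectors of $X$ and $Y$.

Let $\xi,\eta$ be the eigenvalues on $u$. By \eqref{twisted},
$$u^2\lh X=\xi\,(u+u\lh K)\,u,\qquad u^2\lh Y=\eta\,(u+u\lh K)\,u .$$
Both right-hand sides are multiples of $u^2$, and $H$ is a domain. So either $\xi=\eta=0$ or $u\lh K\in\bk u$. By Lemma \ref{eigen}, $u$ is a scalar.
\end{proof}

\subsection{The complete answer for quantum $SL_2$}

We now show that there are no other exceptions. We use the left action $X(h):=h_{(1)}\langle X,h_{(2)}\rangle$. We also use the derivation $W$ that multiplies $a,c$ by $1$ and $b,d$ by $-1$; it is the left action of a primitive element of the Hopf dual of $H$.

The operators $E,F,K^{\pm1},W$ extend to $Q$ as skew derivations and automorphisms, and act on $Q\ot Q$ through the coproduct. Each $\psi(h)$ is invariant, because the corresponding coaction sends it to
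$$h_{(1)}\ot S(h_{(4)})\ot h_{(2)}S(h_{(3)})=\psi(h)\ot1 .$$
So $Q\psi(I)Q$ is stable under these operators, and hence so is $D_I$ (cf.~\cite[Lemmas 1.2, 1.3]{sk2}).

\medskip

Put $z:=a^{-1}c$ and $y_0:=a^{-1}b$. Then
$$az=qza,\qquad ay_0=qy_0a,\qquad zy_0=y_0z,\qquad a^{-1}d=a^{-2}+y_0z .$$
Let $P$ be the division algebra generated by $z$ and $a$. Then $R:=\bigoplus_{i\ge0}y_0^iP$ is a skew polynomial ring with ring of fractions $Q$.

We call $f(z)a^m$, with $0\ne f\in\bk(z)$, {\sl homogeneous of degree\/} $m$. Expansion in Laurent series in $a$ shows that these are exactly the eigenvectors of $W$ in $P$. We call such an element {\sl regular\/} if $f$ is a polynomial of degree at most $m$. Regular elements lie in $H$, since $z^ja^m$ is proportional to $a^{m-j}c^j$.

The Leibniz rules give $E(P)=0$, $E(y_0)=q^{-1}$, $F(z)=a^{-2}$, and
\begin{equation}\label{Faction}
F(y_0)=-q^2y_0^2,\qquad F(fa^m)=q\,[m]\,y_0fa^m+q^{-m}(\partial f)\,a^{m-2},
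\end{equation}
where
$$[m]:=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad\partial f:=\frac{f(z)-f(q^{-2}z)}{(1-q^{-2})\,z} .$$
In particular $R$ is stable under all our operators.

\medskip

We begin with an elementary fact on fractions.

\begin{lemma}\label{fraction}
Let $R'$ be a left and right principal ideal domain, with ring of fractions $Q'$. Let $\phi$ be an automorphism of $Q'$, and form $Q'[[\tau]]$ with the rule $x\tau=\tau\phi(x)$. Let $T\colon Q'\to Q'[[\tau]]$ be a ring homomorphism with $T(R')\subseteq Q'[\tau]$. Let $D'$ be a division subring with $\phi(D')=D'$ and $T(D')\subseteq D'[[\tau]]$.

Then every non-zero $x\in D'$ can be written as $x=gf^{-1}$, with $f,g\in R'$, so that $T(f)\kappa$ and $T(g)\kappa$ lie in $D'[\tau]$ for some non-zero $\kappa\in Q'$.
\end{lemma}

\begin{proof}
After cancelling a common right factor, we can write $x=gf^{-1}$ with $\mu f+\nu g=1$ for some $\mu,\nu\in R'$. Consider the pairs of polynomials $(\Phi,\Psi)$ such that
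$$T(x)\Phi=\Psi,\qquad\deg\Phi\le\deg T(f),\qquad\deg\Psi\le\deg T(g).$$
For such a pair, $\kappa:=T(\mu)\Phi+T(\nu)\Psi$ is a polynomial, and it equals $T(f)^{-1}\Phi$. By degrees, $\kappa\in Q'$. So the solutions are the pairs $(T(f)\kappa,T(g)\kappa)$ with $\kappa\in Q'$.

Write coefficients to the right of the powers of $\tau$. Then $T(x)\Phi=\Psi$ is a homogeneous linear system, with left coefficients in $D'$. It has a non-zero solution over $Q'$. Applying a suitable left $D'$-linear map $Q'\to D'$ gives a non-zero solution over $D'$.
\end{proof}

Fix a factor coalgebra $H/I$, and write $D:=D_I$. Below, ``generated'' always means generated as a division algebra.

\begin{lemma}\label{generation}
{\ }

(a) $D\cap P$ is generated by homogeneous elements.

(b) If $D\not\subseteq P$, then $D$ contains an element $y\in y_0+P$. For any such $y$ we have $D\cap R=\bigoplus_iy^i(D\cap P)$, and $D$ is generated by $y$ and $D\cap P$.
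\end{lemma}

\begin{proof}
{\it (a)} Apply Lemma \ref{fraction} with $R'=\bigoplus_{m\ge0}\bk(z)a^m$, $\phi=\id$, $D'=D\cap P$ and $T=\sum_n\tau^n\binom Wn$. On elements of degree $m$, the map $T$ is multiplication by $(1+\tau)^m$. So, if $f_m,g_m$ are the homogeneous components of $f,g$, all the elements $f_m\kappa$ and $g_m\kappa$ lie in $D'$. Choose $N$ with $f_N\ne0$. Then the $f_mf_N^{-1}$ and $g_mf_N^{-1}$ lie in $D'$, and they are homogeneous or zero. The claim follows, since $x=(gf_N^{-1})(ff_N^{-1})^{-1}$.

{\it (b)} Take $\phi=K$ and
$$T(x):=\sum_{n\ge0}\tau^n\,\frac{E^n(x)}{(n)!},\qquad(n)!:=\prod_{j=1}^n\frac{1-q^{-2j}}{1-q^{-2}} .$$
This is a homomorphism $Q\to Q[[\tau]]$, by the $q$-binomial formula for $\Delta(E)^n$. It is the identity on $P$, and $T(y_0)=y_0+q^{-1}\tau$. Hence, if $f=\sum_{i\le N}y_0^ip_i$ with $p_N\ne0$, then $T(f)$ has leading term $q^{-N}\tau^Np_N$.

Apply Lemma \ref{fraction} with $R'=R$ and $D'=D$. The constant and leading terms show that $f\kappa$, $g\kappa$ and $p_N\kappa$ lie in $D$. So $fp_N^{-1}$ and $gp_N^{-1}$ lie in $D\cap R$. Therefore $D\cap R$ generates $D$.

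Now let $f\in D\cap R$ have degree $N$ in $y_0$. Its leading coefficient $p_N$ is proportional to $E^N(f)$, so it lies in $D$. If $N\ge1$, then $E^{N-1}(f)$ has degree one. Multiplying it on the right by the inverse of its leading coefficient gives $y$. The description of $D\cap R$ follows by induction on $N$.
\end{proof}

\begin{proposition}\label{case-line}
If $D\cap P=\bk$ and $D\ne\bk$, then $I=I_s$ for some $s\in\bk\cup\{\infty\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{generation}, $D=\bk(y)$ and $D\cap R=\bk[y]$, with $y\in y_0+P$. The element $W(y)+2y$ lies in $D\cap P=\bk$. After adding a scalar to $y$, we may assume that $W(y)=-2y$. Then $y=y_0+g(z)a^{-2}$ for some $g\in\bk(z)$.

The element $F(y)\in\bk[y]$ has $W$-eigenvalue $-4$, so $F(y)=-q^2y^2$ by \eqref{Faction}. Comparing the terms free of $y_0$ gives
$$\partial g=-g(z)\,g(q^{-2}z).$$
Thus either $g=0$, or $\partial(1/g)=1$. In the second case $1/g=z+e$ with $e\in\bk$. Accordingly,
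$$y=a^{-1}b\qquad\text{or}\qquad y=y_0+(z+e)^{-1}a^{-2}=(ea+c)^{-1}(eb+d).$$
So $D$ is generated by $w^{-1}V_s$, for some $s$ and some $0\ne w\in V_s$. Proposition \ref{fields}{\it (b)\/} gives both $I_s\subseteq I$ and $D\subseteq D_{I_s}$. By Proposition \ref{fields}{\it (c)}, $I=I_s$.
\end{proof}

\begin{proposition}\label{case-affine}
If $D\cap P\ne\bk$, then $D$ is generated by $D\cap H$.
\end{proposition}

\begin{proof}
Put $L:=D\cap\bk(z)$. If $f\in L$ is not constant, then $F(f)=(\partial f)a^{-2}$ is a non-zero element of $D$. In view of Lemma \ref{generation}{\it (a)}, it follows that $D$ always contains homogeneous elements of non-zero degree. Let $u\in D$ be homogeneous of the least positive degree $m$. Then $L$ and $u$ generate $D\cap P$.

It suffices to prove that $D\cap P$ is generated by regular elements. Indeed, one of these, say $v$, then has positive degree. We have $v,F(v)\in D\cap H$, and by \eqref{Faction} a scalar multiple of $F(v)v^{-1}$ lies in $y_0+P$. So Lemma \ref{generation}{\it (b)\/} gives the claim.

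\medskip

{\sl First case: $L\ne\bk$.} Conjugation by $u$ shows that $L$ is stable under $z\mapsto q^mz$. By L\"uroth's theorem, the inclusion $L\subseteq\bk(z)$ defines a map $\mathbb{P}^1\to\mathbb{P}^1$, of some degree $N$. Its ramification locus is finite and stable under $z\mapsto q^mz$, so it lies in $\{0,\infty\}$. By the Riemann--Hurwitz formula, $L=\bk(z^N)$.

Since $F(z^N)$ is a non-zero multiple of $z^{N-1}a^{-2}$, we get $za^2\in D$. Hence $m\le2$. If $m=2$ we may take $u=za^2$. If $m=1$, write $u=f(z)a$. From $u^2\in L\,za^2$ we get $f(z)f(qz)\in zL$. Let $\omega$ be a primitive $N$-th root of unity, and $\rho(z):=f(\omega z)/f(z)$. Then $\rho(z)\rho(qz)=\omega$, so $\rho(q^2z)=\rho(z)$ and $\rho$ is constant. Thus $f\in z^jL$ for some $j$, and we may take $u=z^ja$.

In both cases $D\cap P$ is generated by monomials in $z$ and $a$, one of which is $za^2$. Every monomial becomes regular when multiplied by a high power of $za^2$. This settles the first case.

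\medskip

{\sl Second case: $L=\bk$.} Now every homogeneous element of $D$ is a scalar multiple of a power of $u$. Let $v=f(z)a^n\in D$ with $n>0$, and put $r(z):=f(z)/f(q^{-2}z)$. By \eqref{Faction}, a scalar multiple of $F(v)v^{-1}$ has the form
$$y=\gamma y_0+z^{-1}\big(r(z)-1\big)a^{-2},\qquad\gamma\in\bk^\times .$$
Therefore $D$ contains $vyv^{-1}-q^ny=z^{-1}\Theta(z)a^{-2}$, where
\begin{equation}\label{theta}
\Theta(z):=q^{-n}\big(r(q^nz)-1\big)r(z)-q^n\big(r(z)-1\big).
\end{equation}
We use this to show that $u^2$ is regular.

If $m\le2$, take $v=u^{2/m}$, so that $n=2$. Then $z^{-1}\Theta a^{-2}$ is a scalar multiple of $v^{-1}=f(q^{-2}z)^{-1}a^{-2}$. This reads
$$q^{-2}f(q^2z)-(q^2+q^{-2})f(z)+q^2f(q^{-2}z)\in\bk z .$$
The operator on the left multiplies $z^j$ by $q^{2j-2}+q^{2-2j}-q^2-q^{-2}$, which vanishes only for $j=0,2$. Expanding $f$ in a Laurent series at $0$, we find $f\in\bk+\bk z+\bk z^2$. So $v$ is regular, and so is $u^2$.

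If $m>2$, take $v=u$. As $D$ has no homogeneous element of degree $-2$, we have $\Theta=0$. If $r=1$, then $f$ is constant and we are done. Otherwise put $\rho:=1/(r-1)$. By \eqref{theta},
$$\rho(z)+1=q^{2m}\rho(q^mz).$$
Comparing Laurent coefficients gives $\rho\in(q^{2m}-1)^{-1}+\bk z^{-2}$. Hence $r(z)=p(q^mz)/p(z)$, where $p(z)=z^2+e$ for some $e\in\bk$. Write $u^2=f_2(z)a^{2m}$, so that $f_2(z)=f(z)f(q^mz)$. Then
$$\frac{f_2(z)}{f_2(q^{-2}z)}=\frac{p(q^{2m}z)}{p(z)} .$$
The polynomial $\prod_{j=1}^mp(q^{2j}z)$ satisfies the same equation, so $f_2$ is a scalar multiple of it. Thus $u^2$ is regular.

Finally we show that $u^n$ is regular for all large $n$. Write $u=f(z)a^m$, so that $u^n=f_n(z)a^{mn}$ with $f_n(z)=\prod_{j=0}^{n-1}f(q^{mj}z)$. The orders of $f_n$ at $0$ and $\infty$ are $n$ times those of $f$, so they satisfy the required bounds.

For $z_0\in\bk^\times$, let $\nu_j$ be the order of $f$ at $q^{mj}z_0$. Since $f_2$ is a polynomial, $\nu_j+\nu_{j+1}\ge0$ for all $j\in\Z$. The support of $(\nu_j)$ is finite, and its diameter is bounded independently of $z_0$. So, for large $n$, the order $\sum_{j=0}^{n-1}\nu_j$ of $f_n$ at $z_0$ equals either $\sum_{j\ge0}\nu_j$ or $\sum_{j\le n-1}\nu_j$. Both sums are non-negative, as one sees by grouping consecutive terms in pairs.

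Thus $u^n$ and $u^{n+1}$ are regular for large $n$, and they generate $D\cap P$.
\end{proof}

We can now state the complete answer in rank one.

\begin{theorem}\label{classification}
Every factor coalgebra of $\cO_q(SL_2)$ is quasi-affine or equal to some $C_s$, $s\in\bk\cup\{\infty\}$. In particular, each of them is the stabilizer of a line. Those which are not quasiprojective are exactly the $C_s$ with $s\in\bk^\times$.
\end{theorem}

\begin{proof}
By Proposition \ref{fields}{\it (a)}, $B:=D\cap H$ equals $H_{\pi(1)}$. So $B$ is a right coideal subalgebra, and $J:=HB^+\subseteq I$. Suppose that $I$ is none of the $I_s$. Then $B$ generates $D$, by Propositions \ref{case-line} and \ref{case-affine}. Since $B\subseteq D_J$, Proposition \ref{fields}{\it (c)\/} gives $I=J$. As $H$ is noetherian, $J=HU^+$ for a finite-dimensional right coideal $U\subseteq B$. The last claim follows from Theorem \ref{nomodel} and from the models given above for $C_0$ and $C_\infty$.
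\end{proof}

\subsection{Quantum simple groups}

Let $G$ be simple and simply connected, with Lie algebra $\mathfrak g$. Let $\cO_q(G)$ be the algebra of matrix coefficients of the finite-dimensional $U_q(\mathfrak g)$-modules of type $1$. It is a noetherian domain \cite[I.8]{bg}. It is residually finite-dimensional, since $U_q(\mathfrak g)$ maps to its Hopf dual and separates its elements. So it satisfies the assumptions of \cite{sk1,sk2}.

Fix a simple root $\alpha_i$. Restriction to the corresponding subalgebra $U_{q_i}(\mathfrak{sl}_2)$ gives a surjective Hopf algebra map
$$r_i\colon\cO_q(G)\longrightarrow\cO_{q_i}(SL_2),$$
where $q_i$ is a positive power of $q$.

Let $V$ be the simple module with highest weight the fundamental weight $\omega_i$. Let $v_1$ be a highest weight vector, and $v_2:=F_iv_1$. Let $\varphi_1,\varphi_2\in V^*$ be dual to $v_1,v_2$ and vanish on the other weight spaces. For $s\in\bk^\times$, let $\widetilde V_s$ be the right coideal formed by the matrix coefficients
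$$X\mapsto(\varphi_1+s\varphi_2)(Xv),\qquad v\in V .$$

\begin{theorem}\label{simple}
Let $\cO_q(G)/J$ be a factor coalgebra with $0\ne r_i(J)\subseteq I_s$ for some $i$ and some $s\in\bk^\times$. Then it is not quasiprojective. In particular, the coalgebras
$$\cO_q(G)\big/\cO_q(G)\,\widetilde V_s^{\,+},\qquad s\in\bk^\times,$$
are pairwise distinct stabilizers of lines, and none of them is quasiprojective.
\end{theorem}

\begin{proof}
If $J$ were the ideal of a model, then so would be $r_i(J)$, by Lemma \ref{image}. This contradicts Theorem \ref{nomodel}.

As a $U_{q_i}(\mathfrak{sl}_2)$-module, $V$ is the direct sum of the standard module $\bk v_1\oplus\bk v_2$ and of the sum of the other weight spaces. Hence $r_i(\widetilde V_s)=V_s$. So $r_i$ maps $\cO_q(G)\widetilde V_s^{\,+}$ onto $I_s$, and the first claim applies.
\end{proof}

\subsection{A factor Hopf algebra without a model}

The factor coalgebras above are defined by left ideals. If zero divisors are allowed in $H$, even a Hopf ideal may fail to come from a line.

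Let $G=GL(2|2)$ act on a superspace with even basis vectors $e_1,e_2$ and odd basis vectors $e_3,e_4$. Let $\Gamma$ be the stabilizer of $\bk e_1\oplus\bk e_3$. Form the bosonizations
$$H:=\cO(G)\,\#\,\bk[\Z/2],\qquad C:=\cO(\Gamma)\,\#\,\bk[\Z/2] .$$
These are ordinary Hopf algebras, whose comodules are the supercomodules of $\cO(G)$ and $\cO(\Gamma)$ respectively \cite{mj}. We have $C=H/I$ for a non-zero Hopf ideal $I$.

The algebra $H$ is free of finite rank over a central subalgebra isomorphic to the affine domain $\cO(GL_2\times GL_2)$. So it is affine, noetherian and residually finite-dimensional, and it has an artinian classical quotient ring.

\begin{proposition}\label{super}
Every right coideal $U$ of $H$ with $U^+\subseteq I$ has $U^+=0$. Hence $C$ is neither quasiprojective nor the stabilizer of a line.
\end{proposition}

\begin{proof}
We may assume that $U$ is non-zero and finite-dimensional. By Remark \ref{line}, it suffices to show that a $\Gamma$-stable line $\bk v$ in a finite-dimensional representation of $G$ is $G$-stable.

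The Lie superalgebra of $\Gamma$ is spanned by the matrix units other than $e_{21},e_{23},e_{41},e_{43}$. It acts on $v$ by a character $\chi$, which vanishes on odd elements and on brackets. Since $[e_{13},e_{31}]=e_{11}+e_{33}$ and $[e_{24},e_{42}]=e_{22}+e_{44}$, we get
$$\chi(e_{11}-e_{22})+\chi(e_{33}-e_{44})=0 .$$
The elements $e_{12}$ and $e_{34}$ are brackets, so they kill $v$. By the representation theory of $\mathfrak{sl}_2$, both summands are non-negative integers. So both vanish, and $e_{21}v=e_{43}v=0$. Then $e_{23}=[e_{21},e_{13}]$ and $e_{41}=[e_{43},e_{31}]$ also kill $v$. Thus $\bk v$ is stable under $\mathfrak{gl}(2|2)$, and hence under the connected supergroup $G$.
\end{proof}

\end{document}
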